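\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{Exponentially Long Coherence of a Persistent Current Qubit\\ in an Interacting Spin Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A strong magnetic field reduces the decoherence of a persistent current qubit by independent nuclear spins to a small partial loss $1/Q$. Real nuclei interact with one another. We prove that the loss remains $1/Q$, to leading order, for a time exponential in the ratio of the Larmor frequency to the spin-spin coupling, provided that the couplings have a twofold symmetry. Without this symmetry the protection can fail after a short time, but a periodic train of $\pi$ pulses enforces it for arbitrary couplings. The bound does not depend on the number of spins. It covers spins of any size, dipolar interactions in three dimensions, and spin relaxation. An explicit environment shows that the exponential law cannot be improved.
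\end{abstract}

\maketitle

\section{Introduction}

A quantum computer has to store superpositions for much longer than it takes to process them. A solid state qubit must do so in the presence of many nuclear spins \cite{stamp}. In the persistent current qubit \cite{PCQ} the two states carry opposite currents, and their magnetic field reaches some $N\sim10^{10}$ nuclei.

Dziarmaga \cite{D} proposed to suppress the resulting entanglement with an external field $B$. He considered independent spins-1/2 which feel a transverse qubit field of root mean square strength $b$, and found that the qubit loses only a fraction $1/Q$ of its coherence when
\begin{equation}\label{Q}
Q=\frac{B^2}{Nb^2}\gg1\;.
\end{equation}
His argument factorizes the overlap into one-spin terms, so it does not apply to interacting spins. He also found that the longitudinal part of the qubit field, together with spin relaxation, dephases the qubit in about $1$~ms.

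Interacting baths have since been treated in solvable models and by cluster expansions, see e.g.\ Refs.~\cite{rossini,witzel}. Periodic pulses \cite{CP,VL} are known to give a coherence plateau for Gaussian noise with a sharp frequency cutoff \cite{plateau}. The general bounds for dynamical decoupling \cite{UL,NLP} and for strong static fields \cite{eternal} involve the operator norm of the coupling, which here is of order $Nb$.

The closest rigorous results come from prethermalization \cite{ADHH,MKS}. A strong field or a fast drive creates an approximate symmetry which can protect a qubit for a nearly exponential time \cite{EFKN,EBN}. Power-law interactions were included in Ref.~\cite{machado}, and the logarithmic correction for static fields was removed in Ref.~\cite{gallone}. These theorems measure a perturbation by the sum of the norms of all terms acting on a site. Applied to the qubit and the spins together they need $B\gg Nb$, that is $Q\gg N$. Applied to the spins alone they leave errors which grow with $N$. The sum also diverges for dipolar couplings in three dimensions. Square-summable couplings were reached in Ref.~\cite{HPA} for heating rates, in linear response and after an average over random signs.

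In this paper we show that the condition (\ref{Q}) suffices for interacting spins with a twofold symmetry. The height of the plateau is set by $Q$. Its duration is exponential in the Larmor frequency divided by the spectral norm of the spin-spin coupling matrix, and this law is optimal. The same theorem applies to a pulsed qubit, where it removes the symmetry condition and the $1$~ms limit. From Refs.~\cite{ADHH,EFKN,EBN} we take the idea of an almost conserved dressed operator, obtained by truncating a divergent series. The new step is to build this operator from a closed formula and to control it, to all orders, by the mean square of the qubit field.

\section{Single spin environment}

We set $\hbar=1$ and assume that the qubit enters the Hamiltonian only through $\sigma_z$. Its populations are then constant, and the off-diagonal element of its density matrix is multiplied by an overlap $O(t)$. Consider first one unpolarized spin-1/2,
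\begin{equation}
H=B\sigma_z^{\rm E}+(j+b\sigma_z)\sigma_x^{\rm E}\;,
\end{equation}
where $j$ is a transverse field from a frozen neighbor. With $\Omega_\pm^2=B^2+(j\pm b)^2$ the overlap is
\begin{align}
O(t)={}&\cos\Omega_+t\,\cos\Omega_-t\nonumber\\
&+\frac{B^2+j^2-b^2}{\Omega_+\Omega_-}\sin\Omega_+t\,\sin\Omega_-t\;.
\end{align}
For $j=0$ it stays within $2b^2/B^2$ of $1$, as in Ref.~\cite{D}. For $j\neq0$ the two frequencies differ by about $2jb/B$ and the overlap eventually vanishes. Thus a small $b/B$ is not enough. At $j=0$ the qubit is protected because half a Larmor turn reverses the coupling and leaves the rest of the Hamiltonian unchanged. We will keep this property and drop the independence of the spins.

We need one fact about a spin ${\bf I}$ of arbitrary size $I\ge1/2$. Let $\mu^2=I(I+1)/3$. Throughout the paper we regard operators as vectors, with
\begin{equation}
\langle Y,X\rangle=\frac{{\rm Tr}\,Y^\dagger X}{{\rm Tr}\,1}\;,\qquad \|X\|^2=\langle X,X\rangle\;.
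\end{equation}
Define the self-adjoint maps
\begin{equation}
D^aX=[I^a,X]\;,\qquad S^aX=\tfrac12\{I^a,X\}\;.
\end{equation}
The $D^a$ generate rotations. They split the operators into irreducible multipoles of rank $\ell=0,\dots,2I$, each occurring once, on which $\sum_a(D^a)^2=\ell(\ell+1)$.

\medskip\noindent{\bf Lemma 1.} {\it $S^a=S^a_++S^a_-$, where $S^a_+$ raises $\ell$ by one and $S^a_-=(S^a_+)^\dagger$ lowers it by one. On rank $\ell$,}
\begin{equation}\label{one}
\sum_aS^a_+S^a_-\le\mu^2\ell\;.
\end{equation}

\noindent{\it Proof.} $S^a$ is a vector operator, so it changes $\ell$ by at most one. By the projection theorem its diagonal part is proportional to $\sum_aS^aD^a$. This map is half the commutator with ${\bf I}^2$, so it vanishes.

By Schur's lemma $\sum_aS^a_+S^a_-$ and $\sum_aS^a_-S^a_+$ are numbers $d_\ell$ and $u_\ell$ on rank $\ell$. We have $d_0=0$, and $u_\ell\le3\mu^2$ because $\sum_a\|S^aX\|^2\le I(I+1)\|X\|^2$. Cyclicity of the trace gives $(2\ell+1)d_\ell=(2\ell-1)u_{\ell-1}$. Finally, $3(2\ell-1)\le\ell(2\ell+1)$ for every integer $\ell\ge1$. $\square$

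\section{N-spin environment}

Take $N$ spins of size $I$ and the Hamiltonian $H_0(t)+\sigma_zV(t)$, where
\begin{align}
H_0&=\sum_i{\bf h}_i\cdot{\bf I}_i+\frac12\sum_{i,k}{\bf I}_i\cdot J_{ik}{\bf I}_k\;,\\
V&=\sum_i{\bf b}_i\cdot{\bf I}_i\;.
\end{align}
$J$ is a real symmetric $3N\times3N$ matrix. Its diagonal blocks describe quadrupole terms. The coefficients are piecewise continuous in time, and we assume that for some $\tau$
\begin{equation}\label{sym}
H_0(t+\tau)=H_0(t)\;,\qquad V(t+\tau)=-V(t)\;.
\end{equation}
There are two natural ways to arrange this.

{\it (A) Static field.} The spins precess about $z$ at the Larmor frequency $\omega$, and all ${\bf b}_i$ are perpendicular to $z$. The rest of the spin Hamiltonian is invariant under a $\pi$ rotation of all spins about $z$. This allows the secular and double-quantum dipolar terms and a spread of Larmor frequencies. In the rotating frame Eq.~(\ref{sym}) holds with $\tau=\pi/\omega$.

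{\it (B) Pulses.} Ideal $\pi$ pulses flip the qubit at the times $\tau/2,3\tau/2,\dots$. In the frame which follows the flips, Eq.~(\ref{sym}) holds for any static $H_0$ and any directions of the ${\bf b}_i$.

The spins start unpolarized. Their relaxation adds a term $-{\cal R}\rho$ to the master equation, with
\begin{equation}
{\cal R}=\sum_{i,a,b}\Gamma_i^{ab}D_i^aD_i^b\;,\qquad 0\le\Gamma_i\le1/T_r\;.
\end{equation}
The $\Gamma_i$ are real symmetric matrices which may depend on time. The model of Ref.~\cite{D} has $\Gamma_i={\rm diag}(1,1,0)/T_r$. The off-diagonal block of the density matrix is proportional to a spin operator $X(t)$, which obeys
\begin{equation}\label{master}
\dot X=-i{\cal M}X-{\cal R}X\;,\quad {\cal M}X=[H_0,X]+\{V,X\}\;,
\end{equation}
with $X(0)=1$. The map ${\cal M}$ is self-adjoint, and the overlap is $O(t)=\langle1,X(t)\rangle$.

Let $g$ and $\Lambda$ be constants such that at all times
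\begin{align}
g^2&\ge\mu^2\sum_i|{\bf b}_i|^2\;,\\
\Lambda&\ge2\mu\sqrt{2I+1}\,\|J\|_{\rm op}+\max_i\left(|{\bf h}_i|+|{\bf b}_i|\right)\;,
\end{align}
where $\|J\|_{\rm op}$ is the spectral norm of the matrix $J$. We put $\eta=g\tau$, $\lambda=\Lambda\tau$, and
\begin{equation}
G(t)=\int_t^{t+\tau}V(t')\,dt'\;,\qquad\delta(t)=\|G(t)\|\le\eta\;.
\end{equation}
The letter $C$ denotes constants which depend only on an upper bound for $\eta$. They do not depend on $N$, $I$, $\lambda$, $T_r$ or $t$.

\medskip\noindent{\bf Theorem 1.} {\it Assume Eq.~(\ref{sym}) and $\lambda\le1/4$. Then for all $t\ge0$
\begin{align}\label{main}
\sqrt{2[1-\re O(t)]}\le{}&\delta(0)+\delta(t)\nonumber\\
&+C\eta\left[\lambda+\sqrt{\frac t{T_r}}+\frac t\tau\,e^{-1/(6\lambda)}\right].
\end{align}
If $T_r=\infty$ and $\kappa\equiv\eta+\lambda+(t/\tau)e^{-1/(6\lambda)}\le1$, then the average $\bar O=\frac12\re[O(t)+O(t+\tau)]$ satisfies}
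\begin{equation}\label{height}
\left|1-\bar O-\tfrac12\left[\delta(0)^2+\delta(t)^2\right]\right|\le C\eta^2\kappa\;.
\end{equation}

In case (A) take $g=\|V\|$. Each ${\bf b}_i$ turns by $\pi$ during the time $\tau$, so $\delta^2=4g^2/\omega^2\equiv1/Q$ and $\eta=\pi/(2\sqrt Q)$. For the spins of Ref.~\cite{D} we have $\omega=2B$ and $g^2=Nb^2$, so this $Q$ is the one in Eq.~(\ref{Q}). Equation (\ref{height}) becomes
\begin{equation}\label{static}
\bar O=1-\frac{1+{\cal O}(\kappa)}{Q}\quad\text{for}\quad t\ll\frac\pi\omega\,e^{\omega/(6\pi\Lambda)}\;.
\end{equation}

In case (B) $\delta$ vanishes at the echo times $t=0,\tau,2\tau,\dots$. At these times
\begin{equation}\label{echo}
1-\re O(t)\le C\eta^2\left[\lambda^2+\frac t{T_r}+\frac{t^2}{\tau^2}\,e^{-1/(3\lambda)}\right].
\end{equation}
Here $\eta$ does not even have to be small.

For dipolar couplings $\Lambda$ is bounded independently of $N$, by Onsager's argument \cite{onsager}. Let the spins be at least a distance $a$ apart, and for $i\ne k$ let $J_{ik}=J_0a^3(1-3\hat{\bf r}\hat{\bf r})/r^3$, where ${\bf r}$ joins the two spins. Spread each moment ${\bf m}_i$ uniformly over a ball of diameter $a$. This does not change the mutual energies. Twice the magnetostatic energy is $4\pi$ times the squared $L^2$ norm of the longitudinal part of the magnetization, so it lies between $0$ and $24\sum_i|{\bf m}_i|^2/a^3$. The self-energies contribute $8\sum_i|{\bf m}_i|^2/a^3$. Hence, for any shape of the sample,
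\begin{equation}\label{dip}
\|J\|_{\rm op}\le16J_0\;.
\end{equation}

The proof of Theorem 1 starts from a bound on the growth of operators. Grading operators by their size is standard, see e.g.\ Refs.~\cite{parker,yin}. We grade them by the total rank, and let ${\cal P}_k$ be the span of products of multipoles with $\sum_i\ell_i\le k$.

\medskip\noindent{\bf Lemma 2.} {\it Let $X\in{\cal P}_{k-1}$ and $|s|\le1$. The operators $[H_0-sV,X]$, $VX$ and ${\cal M}X$ belong to ${\cal P}_k$, and}
\begin{align}
\|[H_0-sV,X]\|&\le\Lambda k\,\|X\|\;,\label{L1}\\
\|VX\|&\le3g\sqrt k\,\|X\|\;,\label{L2}\\
\|{\cal M}X\|&\le(\Lambda k+4g\sqrt k)\,\|X\|\;.\label{L3}
\end{align}

\noindent{\it Proof.} Write $\alpha=(i,a)$. For $Y\in{\cal P}_k$, Lemma 1 and $\ell_i\le2I$ give
\begin{align}
\sum_\alpha\|S_{\alpha-}Y\|^2&\le\mu^2k\,\|Y\|^2\;,\label{sumS}\\
\sum_\alpha\|D_\alpha Y\|^2&\le(2I+1)k\,\|Y\|^2\;.
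\end{align}
Since $J$ is symmetric, the commutator with the two-spin part of $H_0$ is the map $\sum J_{\alpha\beta}S_\alpha D_\beta$. The $D_\beta$ preserve all ranks, so this map is the sum of a raising part ${\cal L}_+=\sum J_{\alpha\beta}S_{\alpha+}D_\beta$ and a lowering part. It is self-adjoint, so the lowering part is ${\cal L}_+^\dagger$. For $Y,Y'\in{\cal P}_k$,
\begin{align}
|\langle Y,{\cal L}_+Y'\rangle|&=\Big|\sum_{\alpha,\beta}J_{\alpha\beta}\langle S_{\alpha-}Y,D_\beta Y'\rangle\Big|\nonumber\\
&\le\mu\sqrt{2I+1}\,\|J\|_{\rm op}\,k\,\|Y\|\,\|Y'\|\;.
\end{align}
This bounds both parts. A one-spin term $\sum_i{\bf h}_i\cdot{\bf D}_i$ has norm $\sum_i|{\bf h}_i|\ell_i$ at fixed ranks. This proves Eq.~(\ref{L1}).

Multiplication by $V$ is $\sum_\alpha b_\alpha(S_{\alpha+}+S_{\alpha-}+D_\alpha/2)$. By Eq.~(\ref{sumS}) and the Cauchy-Schwarz inequality, the lowering term has norm at most $g\sqrt k$ on ${\cal P}_k$. The same holds on ${\cal P}_{k-1}$ for its adjoint, the raising term. The third term is bounded by
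\[
\frac12\sum_i|{\bf b}_i|\ell_i\le\frac g{2\mu}\sqrt{2Ik}\le g\sqrt k\;.
\]
This proves Eq.~(\ref{L2}). Equation (\ref{L3}) follows from $\{V,X\}=2\sum_\alpha b_\alpha S_\alpha X$. $\square$

\section{Dressed environment}

We now construct an almost exact solution of $\dot X=-i{\cal M}X$ which stays close to $e^{iG(t)}$. Let $A(t)$ be any $2\tau$-periodic family of matrices, with propagator $U$ defined by $i\partial_tU(t,t')=A(t)U(t,t')$. For small $A$ define
\begin{equation}\label{Phi}
\Phi[A](t)=U(t+\tau,t)\,U(t+2\tau,t)^{-1/2}\;,
\end{equation}
with the principal square root. It has three properties.

(i) The second factor evolves in $t$ by conjugation with $U(t,0)$. Therefore $i\dot\Phi=A(t+\tau)\Phi-\Phi A(t)$.

(ii) If $A$ has period $\tau$, then $\Phi[A]=1$.

(iii) Let ${\cal A}$ be the map $X\mapsto AX-XA'$. Left and right multiplications commute, so $\Phi[{\cal A}]X=\Phi[A]\,X\,\Phi[A']^{-1}$.

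\medskip\noindent{\bf Lemma 3.} {\it The term of order $m\ge1$ in $\Phi[A](t)$ is
\begin{equation}\label{kernel}
\int_{[0,2\tau]^m}k_m(t_1,\dots,t_m)\,A(t+t_1)\cdots A(t+t_m)\,d^mt\;,
\end{equation}
where $k_m$ does not depend on $A$, and $\int|k_m|\le\frac43\tau^m$.}

\medskip\noindent{\it Proof.} Set $t=0$. Direct expansion gives $k_1=-i/2$ on $(0,\tau)$ and $k_1=i/2$ on $(\tau,2\tau)$, which settles $m=1$. For real $y$ let ${\cal G}_y$ be the Green function of $\partial_t+y+iA(t)$ on functions antiperiodic over $2\tau$. Then
\[
{\cal G}_y(\tau,0)=e^{-y\tau}U(\tau,0)\left[1+e^{-2y\tau}U(2\tau,0)\right]^{-1}.
\]
The identity $\int_0^\infty dx/(1+x^2u)=\pi/(2\sqrt u)$ gives
\begin{equation}
\Phi[A](0)=\frac{2\tau}\pi\int_{-\infty}^\infty{\cal G}_y(\tau,0)\,dy\;.
\end{equation}
Expand ${\cal G}_y=\sum_mf_y(-iAf_y)^m$. The free Green function is
\[
f_y(t)=\frac{e^{-y(t-\tau)}}{2\cosh y\tau}\;,\qquad0<t<2\tau\;,
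\]
continued antiperiodically. This yields the form (\ref{kernel}). Over one period,
\[
\int|f_y|=\frac{\tanh y\tau}y\;,\qquad\int|f_y|^2=\frac{\tanh y\tau}{2y}\;.
\]
By Young's inequality, the convolution of $m+1$ copies of $|f_y|$ on the circle is at most $\frac12(\tanh(y\tau)/y)^m$. For $m\ge2$ we get
\[
\int|k_m|\le\frac{\tau^m}\pi\int_{-\infty}^\infty\min(1,|x|^{-m})\,dx\le\frac4\pi\tau^m\;.\quad\square
\]

Introduce a formal parameter $z$ and write
\begin{equation}
\Phi[z(H_0-V)]=\sum_{n\ge0}z^n\Phi_n(t)\;.
\end{equation}
The radius of convergence depends on $N$, but we use only the coefficients. They begin with $\Phi_0=1$ and $\Phi_1=iG$. Property (i) and Eq.~(\ref{sym}) give
\begin{equation}\label{rec}
i\dot\Phi_n={\cal M}\Phi_{n-1}\;.
\end{equation}

\noindent{\bf Lemma 4.} {\it For $n\ge1$, $\Phi_n\in{\cal P}_n$ and $\|\Phi_n\|\le\phi_n$, where
\begin{equation}\label{phin}
\phi_n=\sum_{r=1}^n\frac{(4\eta\sqrt n)^r}{r!}\binom{n+r-1}{2r-1}(\lambda n)^{n-r}\;.
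\end{equation}
The same sum without the term $r=n$ bounds $\|\Phi_n-(iG)^n/n!\|$.}

\medskip\noindent{\it Proof.} Switch on the coupling gradually, and let $\Phi^{(s)}=\Phi[z(H_0-sV)]$. By (ii), $\Phi^{(0)}=1$. Define
\[
{\cal A}_{s,\sigma}X=[H_0-sV,X]-\sigma VX\;.
\]
By (iii), $\Phi^{(s+\sigma)}=\Phi[z{\cal A}_{s,\sigma}]\,\Phi^{(s)}$. Differentiation at $\sigma=0$ gives a linear equation
\begin{equation}\label{flow}
\partial_s\Phi^{(s)}=\sum_{m\ge1}z^m{\cal K}^{(s)}_m\Phi^{(s)}\;.
\end{equation}
By Lemma 3, ${\cal K}_m^{(s)}$ is a sum of $m$ integrals with the kernel $k_m$. Each contains one multiplication by $V$ and $m-1$ commutators with $H_0-sV$. In particular, ${\cal K}_1^{(s)}$ is multiplication by $iG$. Iterating Eq.~(\ref{flow}), we find
\begin{equation}\label{iter}
\Phi_n=\sum_{r=1}^n\ \sum_{m_1+\dots+m_r=n}\int{\cal K}^{(s_1)}_{m_1}\cdots{\cal K}^{(s_r)}_{m_r}\,1\;d^rs\;.
\end{equation}
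The integral runs over $1>s_1>\dots>s_r>0$, a region of volume $1/r!$.

Each term applies $n$ commutators or multiplications to the identity, so each of them acts within ${\cal P}_{n-1}$. By Lemmas 2 and 3, a factor ${\cal K}_m$ increases the norm by at most $4\eta\sqrt n\,m(\lambda n)^{m-1}$. The sum of $m_1\cdots m_r$ over all compositions of $n$ into $r$ parts is the binomial coefficient in Eq.~(\ref{phin}). The term $r=n$ of Eq.~(\ref{iter}) is exactly $(iG)^n/n!$. $\square$

\medskip
The factor $1/r!$ is what keeps $Q$ out of the exponent in Eq.~(\ref{static}). Indeed, $\phi_n$ is the coefficient of $x^n$ in
\[
\exp\left[\frac{4\eta\sqrt n\,x}{(1-\lambda nx)^2}\right]-1\;.
\]
All coefficients of this function are nonnegative. Evaluating it at $x=2$ gives
\begin{equation}\label{geom}
\phi_n\le2^{-n}\left(e^{32\eta\sqrt n}-1\right)\quad\text{for}\quad n\le n_*=\left\lfloor\frac1{4\lambda}\right\rfloor.
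\end{equation}
We truncate the series at this order and set $z=1$:
\begin{equation}
\Psi(t)=\sum_{n=0}^{n_*}\Phi_n(t)\;.
\end{equation}
By Eq.~(\ref{rec}), $\dot\Psi=-i{\cal M}\Psi+\xi$ with $\xi=i{\cal M}\Phi_{n_*}$. Equations (\ref{L3}) and (\ref{geom}) bound $\epsilon=\sup_t\|\xi\|$ by
\begin{align}\label{eps}
\epsilon\tau&\le\left[\lambda(n_*+1)+4\eta\sqrt{n_*+1}\right]\phi_{n_*}\nonumber\\
&\le C\eta\,e^{-1/(6\lambda)}\;.
\end{align}
In the last step we used $\ln2>2/3$ to absorb the factors which grow more slowly than an exponential of $n_*$.

It remains to compare $\Psi$ with $e^{iG}$. Every term with $r<n$ in Eq.~(\ref{phin}) contains a factor $\lambda n$, and Eq.~(\ref{geom}) holds up to $\lambda n=1/4$. So for $n\le n_*$
\[
\|\Phi_n-(iG)^n/n!\|\le4\lambda n\,2^{-n}\left(e^{32\eta\sqrt n}-1\right).
\]
For $n>n_*$ we have $4\lambda n>1$, and Eq.~(\ref{L2}) gives $\|G^n\|/n!\le4\lambda n\,(3\eta)^n/\sqrt{n!}$. Summing over $n$, we obtain
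\begin{equation}\label{close}
\|\Psi-e^{iG}\|\le C\eta\lambda\;,\qquad\|\Psi-1\|\le\delta+C\eta\lambda\;.
\end{equation}
The second inequality uses $\|e^{iG}-1\|\le\|G\|$.

\section{Thermalized environment}

We now include relaxation and finish the proof of Theorem 1. The map ${\cal R}$ is nonnegative and annihilates the identity. On ${\cal P}_n$ it is at most $n(n+1)/T_r$. Therefore $\gamma=\sup_t\langle\Psi,{\cal R}\Psi\rangle$ satisfies
\begin{equation}\label{gamma}
\sqrt{\gamma T_r}\le\sum_{n=1}^{n_*}\sqrt{n(n+1)}\,\sup_t\|\Phi_n\|\le C\eta\;.
\end{equation}
Relaxation makes the exact solution lose norm,
\begin{equation}
w^2\equiv1-\|X\|^2=2\int_0^t\langle X,{\cal R}X\rangle\,dt'\;.
\end{equation}
We measure its distance from $\Psi$ by
\[
E^2=\|X-\Psi\|^2+w^2=1+\|\Psi\|^2-2\re\langle\Psi,X\rangle\;.
\]
The map ${\cal M}$ drops out of the time derivative:
\begin{align}
\frac{d}{dt}E^2&=2\re\langle\xi,\Psi-X\rangle+2\re\langle\Psi,{\cal R}X\rangle\nonumber\\
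&\le2\epsilon E+2\sqrt{\gamma\langle X,{\cal R}X\rangle}\;.
\end{align}
Let $E_*$ be the maximum of $E$ on $[0,t]$. We integrate, apply the Cauchy-Schwarz inequality to the last term, and use $w\le E_*$. This gives
\[
E_*^2\le E(0)^2+\left(2\epsilon t+\sqrt{2\gamma t}\right)E_*\;,
\]
and so $E_*\le E(0)+2\epsilon t+\sqrt{2\gamma t}$. Since $2(1-\re O)=\|X-1\|^2+w^2$, the triangle inequality yields
\begin{align}\label{explicit}
\sqrt{2[1-\re O(t)]}\le{}&\|\Psi(0)-1\|+\|\Psi(t)-1\|\nonumber\\
&+2\epsilon t+\sqrt{2\gamma t}\;.
\end{align}
Together with Eqs.~(\ref{eps}), (\ref{close}) and (\ref{gamma}), this proves Eq.~(\ref{main}).

For Eq.~(\ref{height}) let $T_r=\infty$ and $Z=X-\Psi$. Then $\dot Z=-i{\cal M}Z-\xi$, so $\|Z(t)\|$ differs from $\|Z(0)\|$ by at most $\epsilon t$. Equations (\ref{close}) and (\ref{L2}) give $\|\Psi-1-iG\|\le C\eta(\eta+\lambda)$. Hence $\|Z(t)\|=\delta(0)+{\cal O}(\eta\kappa)$, and
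\begin{align}\label{cross}
2[1-\re O(t)]={}&\|Z+\Psi-1\|^2\nonumber\\
={}&\delta(0)^2+\delta(t)^2+2\re\langle iG(t),Z(t)\rangle\nonumber\\
&+{\cal O}(\eta^2\kappa)\;.
\end{align}
The same holds at $t+\tau$, because $e^{-1/(6\lambda)}\le6\lambda$. Add the two equations. Since $G(t+\tau)=-G(t)$, the cross terms combine into $2\re\langle iG(t),Z(t)-Z(t+\tau)\rangle$. The modulus of this scalar product is at most
\[
\int_t^{t+\tau}\left(\|{\cal M}(t')G(t)\|\,\|Z(t')\|+\eta\epsilon\right)dt'\le C\eta^2(\eta+\lambda)\;,
\]
by Eq.~(\ref{L3}) with $k=2$. This proves Eq.~(\ref{height}) and completes the proof of Theorem 1. $\square$

\section{Resonant environment}

Neither the symmetry (\ref{sym}) nor the exponential time limit can be dropped. To see this, let $T_r=\infty$ and take $K$ independent copies of a cluster of spins-1/2 with a static Hamiltonian $H_c$. Couple each copy to the qubit by $g\sigma_z\sigma_0^x/\sqrt K$, where $0$ labels one spin of the cluster. Let $\sigma_0^x(t)$ evolve under $H_c$. The overlap for one copy is
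\[
1-\frac{2g^2}K\Big\|\int_0^t\sigma_0^x(t')\,dt'\Big\|^2+{\cal O}(K^{-3/2})\;.
\]
Let $p$ be the squared norm of the part of $\sigma_0^x$ which commutes with $H_c$. Taking the $K$-th power, we get
\begin{equation}\label{gauss}
0\le\lim_{K\to\infty}O(t)\le e^{-2pg^2t^2}\;.
\end{equation}

First take $H_c=B(\sigma_0^z+\sigma_1^z)+j\sigma_0^x\sigma_1^z$, with a single-quantum term of the kind present in the dipolar interaction. Then $p=j^2/(B^2+j^2)$. For $j\ll B$ the coherence is lost after a time of order $\sqrt Q/j$, although the qubit field is purely transverse. A static field alone therefore cannot give exponential protection against general two-spin interactions.

The next example has the symmetry. It uses the fast growth of commutators on a tree, an idea taken from Refs.~\cite{bouch,avdoshkin}.

\medskip\noindent{\bf Theorem 2.} {\it There are an absolute constant $C'$ and arbitrarily small values of $\lambda$ such that, for every $Q$, some environments of type (A) satisfy}
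\begin{equation}
0\le\lim_{N\to\infty}O(t)\le\exp\left[-\eta^2\frac{t^2}{\tau^2}\,e^{-C'/\lambda}\right].
\end{equation}

\noindent{\it Proof.} Take a complete binary tree of depth $d\ge1$, with root $0$ and $q=2^{d+1}-2$ other vertices. Put one spin at the root and two spins $v,v'$ at every other vertex. With $\hat v$ the parent of $v$, let
\begin{equation}
H_J=j\sum_{v\neq0}\left[\sigma^z_{\hat v}\sigma^z_v+\tfrac12\left(\sigma^x_v\sigma^x_{v'}+\sigma^y_v\sigma^y_{v'}\right)\right].
\end{equation}
This Hamiltonian conserves the total $I^z$. The states in which every pair $v,v'$ is antiparallel span a fraction $2^{-q}$ of the Hilbert space. This subspace is invariant under $H_J$ and $\sigma_0^x$. On it each pair is a two-level system with Pauli operators $\mathsf X_v,\mathsf Z_v$, and
\[
H_J=j\sum_{v\ne0}(\mathsf Z_{\hat v}\mathsf Z_v+\mathsf X_v)\;,\qquad\sigma_0^x=\mathsf X_0\;.
\]
There are $n=2q$ terms. Join two of the operators $\mathsf X_v$, $\mathsf Z_{\hat v}\mathsf Z_v$ when they anticommute. The resulting graph is the original tree with every edge subdivided, rooted at $\mathsf X_0$.

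Consider the $n$-fold commutator of $H_J$ with $\mathsf X_0$, and its component along the product of $\mathsf X_0$ and all $n$ terms. No nonempty product of distinct terms is proportional to the identity, so each term must be used exactly once. The commutator is nonzero exactly when each term is used after its parent in the graph. All such orders contribute with the same sign, because they differ only in the order of commuting terms.

The number of these orders is $n!$ divided by the product of the sizes of the subtrees rooted at the $n$ terms \cite{knuth}. The original tree has $2^{d+1-h}$ vertices at height $h=1,\dots,d$, with the leaves at $h=1$. Each gives two subtrees of size at most $2^{h+1}$. The product is therefore at most $2^{6(q+2)}\le64^n$. So the norm of the commutator on the subspace is at least
\[
(2j)^n\,n!/64^n\ge(nj/90)^n\;.
\]

The square of this norm is $\sum_\nu p_\nu\nu^{2n}$, where $p_\nu=p_{-\nu}\le1$ is the weight of $\mathsf X_0$ at the Bohr frequency $\nu$. There are at most $4^{q+1}\le4^n$ frequencies, and $|\nu|\le2nj$. For one of them $p_\nu\nu^{2n}\ge(nj/180)^{2n}$, and hence
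\begin{equation}
nj/180\le\nu\le2nj\;,\qquad p_\nu\ge360^{-2n}\;.
\end{equation}
In the full cluster the weight at $\nu$ is at least $2^{-q}p_\nu$. It is shared equally by $\sigma_0^+$ and $\sigma_0^-$, since $H_J$ is invariant under a $\pi$ rotation about $x$.

Now choose the Larmor frequency $\omega=\nu$. The component of $\sigma_0^-$ at frequency $\nu$ then commutes with $H_c=\omega\sum_iI_i^z+H_J$, so $p\ge2^{-q-1}360^{-2n}$. We have $4j\le\|J\|_{\rm op}\le12j$, and $\max_i|{\bf b}_i|\to0$ as $K\to\infty$. Thus $1/\lambda=\omega/(\pi\Lambda)$ lies between two fixed positive multiples of $n$. It follows that $p\ge e^{-C'/\lambda}$, and that $\lambda\to0$ as $d\to\infty$. Equation (\ref{gauss}) completes the proof. $\square$

\medskip
For large $Q$ and small $\lambda$, Theorems 1 and 2 together fix the worst-case decoherence time as $(\tau/\eta)\,e^{\Theta(1/\lambda)}$. Only the constant in the exponent is left open.

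\section{Numerical estimates}

We insert into the bounds the parameters of the niobium loop of Ref.~\cite{D}: $N=10^{10}$ and a mean square qubit field of $10^{-15}\,{\rm T}^2$. Niobium has $I=9/2$, a gyromagnetic ratio of $6.57\times10^7\,{\rm s^{-1}T^{-1}}$, and $a=2.86$~\AA. This gives $J_0\approx1.95\times10^3\,{\rm s}^{-1}$. Keeping only dipolar interactions and using Eq.~(\ref{dip}), we may take
\begin{equation}
g=\Lambda=6\times10^5\,{\rm s}^{-1}\;.
\end{equation}

A static field of $0.1$~T gives $\lambda\approx0.3$, and bulk niobium has single-quantum dipolar terms. Case (A) therefore gives no useful guarantee for this device. Case (B) does. With no external field and $\tau=5$~ns we have $\eta=\lambda=0.003$ and $n_*=83$. Equations (\ref{geom}) and (\ref{eps}) give $\epsilon<1.1\times10^{-17}\,{\rm s}^{-1}$.

For the low orders we use $m\le2^{m-1}$ in the sum over compositions, which gives
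\[
\phi_n\le4\eta\sqrt n\left(4\eta\sqrt n+2\lambda n\right)^{n-1}.
\]
Thus $\phi_2<5\times10^{-4}$, $\phi_3<3.2\times10^{-5}$, and the terms with $2\le n\le n_*$ add up to less than $5.5\times10^{-4}$. With $\|\Phi_1\|\le\eta$, Eq.~(\ref{gamma}) gives $\sqrt{\gamma T_r}<5.6\times10^{-3}$. At the echo times Eq.~(\ref{explicit}) then reads
\begin{align}
\sqrt{2[1-\re O(t)]}\le{}&1.1\times10^{-3}+8\times10^{-3}\sqrt{t/T_r}\nonumber\\
&+(3\times10^{-17}\,{\rm s}^{-1})\,t\;.
\end{align}
For $T_r=100$~s the loss of coherence is below $5\times10^{-5}$ after $100$~s and below $4\times10^{-3}$ after $10^4$~s. These figures hold for any directions of the qubit field and include the full dipolar interaction. The estimate of Ref.~\cite{D} for the same loop, without pulses, was full dephasing after $1$~ms. Both estimates concern nuclear spins only, and ours assumes ideal pulses.

\section{Conclusion}

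The partial decoherence $1/Q$ does not rely on the spins being independent. It relies on a symmetry which reverses the qubit field after a time $\tau$ and restores the rest of the Hamiltonian. A static field supplies this symmetry for a restricted class of couplings, and periodic pulses supply it for all of them. In both cases the coherence survives for a time exponential in $1/(\Lambda\tau)$, however many spins there are, unless relaxation ends it first. Relaxation needs a time at least of order $T_r/\eta^2$ to do so.

We assumed an unpolarized environment, no tunneling between the current states, and instantaneous pulses. Polarized interacting spins and imperfect pulses are not covered by the proof.

\end{document}
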